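\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
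\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Weight conjectures: counterexamples and new cases]{Weight conjectures for fusion systems: counterexamples and new cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Linckelmann, Lynd and Semeraro verified a list of seven counting conjectures for the nonconstrained fusion systems on an extraspecial group of order $p^3$. We show that the list is false in general, by disproving both of the Malle--Navarro inequalities $\kk(B)\leq \kk_0(B)\kk(S')$ and $\kk(B)\leq \ell(B)\kk(S)$ for principal blocks of solvable groups. The first fails at every prime. The second fails at every prime $p\leq 11$, and at every prime under the generalized Riemann hypothesis. In the other direction, we prove all seven conjectures for every saturated fusion system and every compatible family on a $p$-group whose center has index $p^2$, and three of them on every $p$-group with an abelian subgroup of index $p$.
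\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field of prime characteristic $p$. A block $B$ of a finite group algebra over $k$ determines a defect group $S$, a saturated fusion system $\F$ on $S$, and a compatible family $\alpha$ of K\"ulshammer--Puig classes. The weight conjectures of Alperin and Robinson compute from $(\F,\alpha)$ the number $\ell(B)$ of simple modules of $B$, the number $\kk(B)$ of its ordinary irreducible characters, and the number $\kk_0(B)$ of those of height zero. The resulting formulas make sense for any pair $(\F,\alpha)$. Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS19} used them to turn a number of open problems on blocks into conjectures on all saturated fusion systems. Seven of these are recalled in Conjecture~\ref{conj} below.

The same authors proved in \cite[Theorem~4.4, Proposition~5.6]{KLLS25} that all seven hold when $S$ is extraspecial of order $p^3$ and exponent $p$ and $\F$ is nonconstrained. Their proof uses the Ruiz--Viruel classification \cite{RV04}, the vanishing of compatible families on these systems, and computer calculations. Parts of the list are also known for the Benson--Solomon systems \cite{LS23,Sem23} and, when $\alpha=0$, for the Parker--Semeraro systems \cite{KSST}. Part~(1) follows in general from Alperin's weight conjecture \cite{KLLS19}, a proof of which has recently been given in the preprint \cite{OAI26}; we do not rely on this. For recent work on the block theoretic version of part~(6), see \cite{AGNS26,LWZZ26}. Part~(7) is the local form of the inequalities
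\begin{equation}\label{e:MN}
\kk(B)\leq \kk_0(B)\,\kk(S')\qquad\text{and}\qquad \kk(B)\leq \ell(B)\,\kk(S)
\end{equation}
of Malle and Navarro \cite{MN06}, where $\kk(H)$ is the class number of a group $H$. These hold for blocks with a normal defect group. Further evidence was given by Malle \cite{Mal18} for quasi-simple groups and by Brenner \cite{Bre19} for linear and unitary groups, and we know of no earlier counterexample.

In this paper we show that both inequalities in \eqref{e:MN} are false, and hence that Conjecture~\ref{conj} is false. The first inequality fails at every prime (Theorem~\ref{t:A}). The second fails for $p=2$, and for every odd $p$ for which there is a prime $q$ such that $p$ and $-2$ have the same multiplicative order modulo $q$, this order being divisible by $p^2$ (Theorem~\ref{t:B}). We exhibit such a $q$ for each odd $p\leq 11$. For arbitrary $p$ we can prove that $q$ exists only under the generalized Riemann hypothesis (GRH). In every case the inequality fails by an arbitrarily large factor, for the unique block of a solvable group of $p$-length two. This $p$-length is the least possible.

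We also enlarge the class of groups for which the whole list is known. We prove all seven conjectures for every saturated fusion system on a $p$-group $S$ with $|S:Z(S)|\leq p^2$, for every prime and every compatible family (Theorem~\ref{t:C}). This contains \cite[Proposition~5.6]{KLLS25}, and the proof needs neither a classification of the fusion systems nor a computer. Finally, we prove parts (4), (5) and (6) whenever $S$ has an abelian subgroup of index $p$ (Theorem~\ref{t:D}). Such groups carry infinitely many exotic fusion systems \cite{Oli14}. Parts (2)--(6) are not decided here for general $S$.

\section{The conjectures}\label{s:conj}

In this section we fix notation, following \cite{AKO11} for fusion systems and \cite{KLLS19} for compatible families. For a finite dimensional $k$-algebra, $z(-)$ is the number of isomorphism classes of projective simple modules. If $H$ is a finite group, $\alpha\in H^2(H,k^\times)$, and $\Omega$ is a finite $H$-set, put
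\[
\zeta(H,\Omega)=\sum_{\omega\in\Omega/H} z(k_\alpha H_\omega),
\]
where $H_\omega$ is the stabilizer of $\omega$, and $\alpha$ also denotes its restrictions to subgroups. We often use that $z(k_\alpha H)=0$ when $O_p(H)\neq1$ \cite[Lemma~4.11]{KLLS19}, and that $z(k_\alpha H)\geq 1$ when $H$ is a $p'$-group.

Let $\F$ be a saturated fusion system on $S$, and let $\alpha=(\alpha_Q)_{Q\in\F^c}$ be a compatible family of classes $\alpha_Q\in H^2(\Out_\F(Q),k^\times)$. Set
\[
\w(\F,\alpha)=\sum_{Q\in\F^c/\F}z(k_\alpha\Out_\F(Q)),\qquad
\kk(\F,\alpha)=\sum_{x\in S/\F}\w(C_\F(x),\alpha(x)),
\]
where the representatives $x$ are fully centralized and $\alpha(x)$ is the induced family. For $Q\in\F^c$, let $\N_Q$ be the set of chains $\sigma=(1=X_0<\dots<X_n)$ of $p$-subgroups of $\Out_\F(Q)$ with every $X_i$ normal in $X_n$. Write $|\sigma|=n$, and let $I(\sigma)$ be the stabilizer of $\sigma$ in $\Out_\F(Q)$. Let $\Irr^d(Q)$ be the set of $\mu\in\Irr(Q)$ with $|Q|/\mu(1)=p^d$, and let $Q^{\cl}$ be the set of conjugacy classes of $Q$. With $\sigma$ running over $\N_Q/\Out_\F(Q)$, set
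\[
\w_Q(\F,\alpha,d)=\sum_\sigma(-1)^{|\sigma|}\zeta(I(\sigma),\Irr^d(Q)),\qquad
\w_Q^*(\F,\alpha)=\sum_\sigma(-1)^{|\sigma|}\zeta(I(\sigma),Q^{\cl}).
\]
Finally, set $\m(\F,\alpha,d)=\sum_{Q\in\F^c/\F}\w_Q(\F,\alpha,d)$ and $\m(\F,\alpha)=\sum_d\m(\F,\alpha,d)$. By \cite[Lemma~7.5]{KLLS19}, only $\F$-radical subgroups contribute to $\m(\F,\alpha,d)$. By \cite[Theorem~1.1]{KLLS19},
\begin{equation}\label{e:kstar}
\kk(\F,\alpha)=\sum_{Q\in\F^c/\F}\w_Q^*(\F,\alpha).
\end{equation}

The following is \cite[Conjecture~2.1]{KLLS25}, with the same numbering.

\begin{Conj}\label{conj}
Let $\F$ be a saturated fusion system on a group $S$ of order $p^e$, with a compatible family $\alpha$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\kk(\F,\alpha)=\m(\F,\alpha)$.
\item $\kk(\F,\alpha)\leq|S|$.
\item $\w(\F,\alpha)\leq p^s$, where $s$ is the sectional rank of $S$.
\item $\m(\F,\alpha,d)\geq0$ for all $d$.
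\item If $S$ is nonabelian, then $\m(\F,\alpha,d)\neq0$ for some $d\neq e$.
\item If $S$ is nonabelian and $p^r$ is its least nonlinear irreducible character degree, then $r$ is the least positive integer with $\m(\F,\alpha,e-r)\neq0$.
\item \textup{(a)} $\kk(\F,\alpha)\leq\m(\F,\alpha,e)\,\kk(S')$, and \textup{(b)} $\kk(\F,\alpha)\leq\w(\F,\alpha)\,\kk(S)$.
\end{enumerate}
\end{Conj}

For a finite group $G$, let $\ell(G)$ be the number of $p$-regular classes and $\kk_0(G)$ the number of irreducible characters of degree prime to $p$. The next lemma allows us to work with these numbers in the two sections that follow.

\begin{Lem}\label{l:dict}
Let $G$ be solvable with $O_{p'}(G)=1$, let $S$ be a Sylow $p$-subgroup of order $p^e$, and let $\F=\F_S(G)$. Then $kG$ has a single block, and
\[
\w(\F,0)=\ell(G),\qquad \kk(\F,0)=\kk(G),\qquad \m(\F,0,e)=\kk_0(G).
\]
\end{Lem}

\begin{proof}
Since $C_G(O_p(G))\leq O_p(G)$, the principal block is the only block. Its K\"ulshammer--Puig classes are trivial. Alperin's weight conjecture holds for all blocks of solvable groups, by Okuyama's theorem, and this gives the first two equalities; see \cite[Sections~1 and~2]{KLLS19}. As $\Out_\F(S)\cong N_G(S)/S$, Clifford theory gives $\m(\F,0,e)=\kk(N_G(S)/S')=\kk_0(N_G(S))$. This equals $\kk_0(G)$ by the McKay equality for $p$-solvable groups \cite{OW80}.
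\end{proof}

\section{Wreath products and characters of height zero}\label{s:A}

The aim of this section is to disprove Conjecture~\ref{conj}(7a). The idea is that repeated wreathing with $C_p$ magnifies any excess of $\kk(G)$ over $\kk(S)$ very quickly, while $\kk_0(G)$ and $|S:S'|$ grow slowly. Here and below we use the standard inequalities
\begin{equation}\label{e:index}
\kk(H)\leq |G:H|\,\kk(G)\qquad\text{for }H\leq G.
\end{equation}

\begin{Lem}\label{l:wr}
Let $H$ be a finite group and let $G=H\wr C_p$. Then
\[
\kk(G)=\frac{\kk(H)^p+(p^2-1)\kk(H)}{p},\qquad
\ell(G)=\frac{\ell(H)^p+(p-1)\ell(H)}{p}.
\]
Moreover $\kk_0(G)=p\,\kk_0(H)$, $|G:G'|=p\,|H:H'|$, and $O_{p'}(G)=O_{p'}(H)^p$.
\end{Lem}

\begin{proof}
The $G$-invariant irreducible characters of the base group $H^p$ are the $\chi\times\dots\times\chi$ with $\chi\in\Irr(H)$, and each has $p$ extensions to $G$. The others lie in orbits of length $p$, and each such orbit lies below exactly one irreducible character of $G$, whose degree is divisible by $p$. This gives $\kk(G)$, $\kk_0(G)$ and the number $|G:G'|$ of linear characters. All $p$-regular elements lie in $H^p$. So $\ell(G)$ is the number of orbits of $C_p$ on $p$-tuples of $p$-regular classes of $H$, and $O_{p'}(G)=O_{p'}(H^p)$.
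\end{proof}

Let $S_0$ be extraspecial of order $p^3$ and exponent $p$ if $p$ is odd, and let $S_0=Q_8$ if $p=2$. An element of order $p+1$ in $\SL_2(p)\leq\Out(S_0)$ lifts to an automorphism of $S_0$ of the same order. The cyclic group it generates centralizes $Z(S_0)$ and acts fixed point freely on $S_0/Z(S_0)$. Define
\[
G_0=S_0\rtimes C_{p+1},\qquad G_{n+1}=G_n\wr C_p,\qquad S_{n+1}=S_n\wr C_p.
\]
Then $G_n$ is solvable of $p$-length at most two, $O_{p'}(G_n)=1$, and $S_n$ is a Sylow $p$-subgroup of $G_n$.

\begin{Thm}\label{t:A}
For every prime $p$,
\[
\frac{\kk(G_n)}{\kk_0(G_n)\,\kk(S_n')}\longrightarrow\infty\qquad\text{as }n\to\infty.
\]
In particular, Conjecture~\ref{conj}\textup{(7a)} and the first inequality in \eqref{e:MN} are false at every prime.
\end{Thm}

\begin{proof}
The group $C_{p+1}$ fixes the trivial character and the $p-1$ nonlinear irreducible characters of $S_0$, and it has $p-1$ regular orbits on the remaining ones. Hence
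\[
\kk(G_0)=p(p+1)+(p-1),\qquad \kk_0(G_0)=2p,\qquad \kk(S_0)=p^2+p-1.
\]
Put $r_n=\kk(G_n)/\kk(S_n)$, so that $r_0>1$. Put also $c=p^2-1$ and $y_n=\kk(S_n)^{p-1}$, and note that $y_n\geq c$. If $r_n\geq 1$, then by Lemma~\ref{l:wr},
\[
r_{n+1}=r_n\cdot\frac{r_n^{p-1}y_n+c}{y_n+c}\geq r_n\cdot\frac{r_n^{p-1}+1}{2}\geq r_n^{(p+1)/2}.
\]
Thus $r_n\geq r_0^{(3/2)^n}$ for all $n$. The same lemma gives $\kk_0(G_n)=2p^{n+1}$ and $|S_n:S_n'|=p^{n+2}$, so $\kk(S_n')\leq p^{n+2}\kk(S_n)$ by \eqref{e:index}. The quotient in the statement is therefore at least $r_n/(2p^{2n+3})$, which tends to infinity. The last assertion follows from Lemma~\ref{l:dict}.
\end{proof}

\begin{Rem}
For $p=2$ we have $G_0=\SL_2(3)$, $\kk(G_3)=222110$ and $\kk(S_3)=26795$. Three more steps give $r_6>10^7>2^{16}$. So $\SL_2(3)\wr T$ is a counterexample, where $T$ is a Sylow $2$-subgroup of the symmetric group of degree $64$.
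\end{Rem}

\section{Solvable groups with few simple modules}\label{s:B}

We now turn to Conjecture~\ref{conj}(7b). In our examples a $p'$-group $K$ fixes a large proportion of the characters of a $p$-group, which makes $\kk(G)$ large. A second $p$-group has long orbits on the classes of $K$, which makes $\ell(G)$ small. At the prime $2$, wreath products again suffice.

\begin{Prop}\label{p:two}
Let $p=2$. There is a solvable group $G$ of $2$-length two, with $O_{2'}(G)=1$ and Sylow $2$-subgroup $S$, such that $\kk(G)>\ell(G)\kk(S)$.
\end{Prop}

\begin{proof}
Let $C$ be the cyclic subgroup of order $128$ in the dihedral group $D_{256}$ of order $256$. Set
\[
H_0=\{(g,d)\in\GL_2(3)\times D_{256}\mid \det g=1\Leftrightarrow d\in C\},
\]
and let $T_0$ be a Sylow $2$-subgroup of $H_0$. Then $H_0/C\cong\GL_2(3)$ has $8$ classes and $T_0/C\cong SD_{16}$ has $7$. Two irreducible characters of $C$ extend to $D_{256}$, and hence to $H_0$. The other $126$ form $63$ orbits. Their inertia group is $\SL_2(3)\times C$ in $H_0$ and $Q_8\times C$ in $T_0$. Since $\kk(\SL_2(3))=7$ and $\kk(Q_8)=5$, we obtain
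\[
\kk(H_0)=2\cdot8+63\cdot7=457,\qquad \kk(T_0)=2\cdot7+63\cdot5=329.
\]
Also $O_{2'}(H_0)=1$, and $\ell(H_0)=2$ because $H_0/O_2(H_0)$ is nonabelian of order $6$.

Put $H_{n+1}=H_n\wr C_2$ and $T_{n+1}=T_n\wr C_2$, and take $G=H_5$ and $S=T_5$. The normal subgroup $(\SL_2(3)\times C)^{32}$ has $2$-power index in $G$, so $G$ has $2$-length two. By Lemma~\ref{l:wr}, $O_{2'}(G)=1$, and $\ell(H_0),\dots,\ell(H_5)$ are
\[
2,\quad 3,\quad 6,\quad 21,\quad 231,\quad 26796.
\]
Each wreathing replaces a class number $x$ by $x'=x(x+3)/2$, and we have $x'/2\geq(x/2)^2$ and $(x'+2)/2\leq((x+2)/2)^2$. Hence $\kk(G)\geq2(457/2)^{32}$ and $\kk(S)\leq2(331/2)^{32}$. It follows that $\kk(G)/\kk(S)>1.38^{32}>29000>\ell(G)$.
\end{proof}

For the rest of the section $p$ is odd. Call a prime $q\nmid 2p$ \emph{admissible} for $p$ if $p$ and $-2$ have the same multiplicative order $n$ modulo $q$, and $p^2$ divides $n$.

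Fix an admissible $q$, and let $\FF$ be the field of order $f=p^n$. The integers $p$ and $-2$ generate the same group of units modulo $q$, so $p^j\equiv-2\pmod q$ for some $j$ prime to $n$. The automorphism $\theta\colon x\mapsto x^{p^j}$ of $\FF$ has fixed field $\FF_p$. Let $D$ be the set of matrices
\[
(x,y,z):=\begin{pmatrix}1&x&x^2/2&z\\0&1&x&y\\0&0&1&x^\theta\\0&0&0&1\end{pmatrix}\qquad(x,y,z\in\FF).
\]
This is a group of order $f^3$, with multiplication
\begin{equation}\label{e:mult}
(x,y,z)(u,v,w)=(x+u,\ y+v+xu^\theta,\ z+w+xv+\tfrac12x^2u^\theta).
\end{equation}
The twist by $\theta$ is modelled on the Suzuki $2$-groups \cite{Hig63} and on the Sylow $3$-subgroups of the small Ree groups.

\begin{Lem}\label{l:classes}
The conjugacy classes of $D$ are as follows.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $z\in\FF$, the element $(0,0,z)$ is central.
\item For each $y\neq0$, the elements $(0,y,z)$ with $z\in\FF$ form one class.
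\item For each $x\neq0$, the elements $(x,y,z)$ with $y,z\in\FF$ form exactly $p$ classes.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{e:mult}, the subgroup $Z=\{(0,0,z)\mid z\in\FF\}$ is central. If $g=(x,y,z)$ and $a=(0,v,w)$, then $ga=ag\cdot(0,0,xv)$. This proves (2), and shows that the classes in (3) are unions of cosets of $Z$. They may therefore be counted in $D/Z$. There $(x,y)$, with $x\neq0$, commutes with $(u,v)$ if and only if $xu^\theta=ux^\theta$, that is, $u\in\FF_px$. So the class of $(x,y)$ has size $f/p$. The first coordinate is constant on classes, and (3) follows.
\end{proof}

Let $K$ be the subgroup of order $q$ in $\FF^\times$. For $\kappa\in K$ we have $\kappa^\theta=\kappa^{-2}$, so \eqref{e:mult} shows that
\[
(x,y,z)\longmapsto(\kappa x,\kappa^{-1}y,z)
\]
is an automorphism of $D$. Let $P$ be the subgroup of order $p^2$ in $\Gal(\FF/\FF_p)$. It acts on $D$ entrywise and on $K$ naturally, and we may form
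\[
G=D\rtimes(K\rtimes P),\qquad S=D\rtimes P.
\]

\begin{Prop}\label{p:odd}
The group $G$ is solvable of $p$-length two, $O_{p'}(G)=1$, and $\kk(G)>\ell(G)\kk(S)$.
\end{Prop}

\begin{proof}
Since $K$ acts faithfully on $D$, we have $O_{p'}(G)=1$. Since $p$ has order $n$ modulo $q$, the group $P$ acts faithfully on $K$, so $G/D$ is a Frobenius group of order $qp^2$. Thus $G$ has $p$-length two. As $2p^2$ divides $q-1$,
\[
\ell(G)=\ell(G/D)=1+\frac{q-1}{p^2}<\frac{3q}{2p^2}.
\]

The elements $(0,0,z)$ are central in $DK$. Therefore the $qf$ elements $(0,0,z)\kappa$, with $z\in\FF$ and $\kappa\in K$, lie in distinct classes of $DK$. By \eqref{e:index},
\[
\kk(G)\geq qf/p^2.
\]

It remains to bound $\kk(S)$. Lemma~\ref{l:classes} gives $\kk(D)<(p+2)f$. Let $\varphi\in P$ have order $p$. If $\varphi$ fixes a class of $D$, then it fixes the parameter $z$, $y$ or $x$ attached to that class in Lemma~\ref{l:classes}. The fixed field of $\varphi$ has order $f^{1/p}$, so $\varphi$ fixes at most $(p+2)f^{1/p}$ classes. By Brauer's permutation lemma it fixes equally many irreducible characters. All other irreducible characters of $D$ lie in regular $P$-orbits. As $P$ is cyclic, exactly $|P_\chi|$ irreducible characters of $S$ lie over the orbit of $\chi\in\Irr(D)$. Since $f/f^{1/p}\geq p^{p(p-1)}\geq p^6$, we get
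\[
\kk(S)\leq\frac{(p+2)f}{p^2}+p^2(p+2)f^{1/p}\leq\frac{(p+2)(p^2+1)f}{p^4}.
\]
The three estimates together give
\[
\frac{\kk(G)}{\ell(G)\kk(S)}>\frac{2p^4}{3(p+2)(p^2+1)},
\]
and the right side exceeds $1$ for all $p\geq3$.
\end{proof}

\begin{Lem}\label{l:adm}
Admissible primes exist for $p=3,5,7,11$. Under GRH they exist for every odd prime $p$.
\end{Lem}

\begin{proof}
For $p\leq 11$, the following table gives an admissible $q$ and the common order $n$ of $p$ and $-2$ modulo $q$.
\[
\begin{array}{c|cccc}
p&3&5&7&11\\ \hline
q&199&251&2647&727\\
n&198&25&2646&242
\end{array}
\]

Assume GRH and let $p\geq13$. For $a\in\{\pm2,\pm p\}$ and a prime $t$, let $L_t(a)$ be the splitting field of $X^t-a$ over $\QQ$. A prime $q\nmid 2p$ has $a$ as a primitive root if and only if it splits completely in no $L_t(a)$. Let $d_y(a)$ be the natural density of the primes which split completely in no $L_t(a)$ with $t\leq y$. Hooley's theorem \cite{Hoo67} states that, under GRH, the primes having $a$ as a primitive root have natural density $d(a)=\lim_{y\to\infty}d_y(a)$.

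If $p\equiv3\pmod4$, set $(a_1,a_2,c)=(p,-2,7)$. Otherwise set $(a_1,a_2,c)=(-p,2,3)$. Let $\mathcal P$ be the set of primes $q$ with $q\equiv1\pmod{p^2}$ and $q\equiv c\pmod8$, and let $\delta>0$ be its density. By quadratic reciprocity, $a_1$ and $a_2$ are nonsquares modulo every $q\in\mathcal P$, so no such $q$ splits in $L_2(a_i)$.

For odd $t$, the field $L_t(a_i)$ has degree $t(t-1)$, and its largest abelian subfield is the $t$th cyclotomic field. Its intersection with the $8p^2$th cyclotomic field is therefore $\QQ$ if $t\neq p$, and the $p$th cyclotomic field if $t=p$. By Chebotarev's theorem, the primes in $\mathcal P$ which split completely in $L_t(a_i)$ have density $\delta/(t(t-1))$ if $t\neq p$, and $\delta/p$ if $t=p$. The sum of $1/(t(t-1))$ over all odd primes is less than $\frac16+\frac1{20}+\frac1{42}+\frac1{18}<\frac3{10}$. Hence, for every $y$, the primes in $\mathcal P$ which split completely in no $L_t(a_i)$ with $t\leq y$ and $i\in\{1,2\}$ have density at least $\delta(1-\frac2p-\frac35)>\delta/5$.

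Choose $y$ with $d_y(a_i)-d(a_i)<\delta/10$ for both $i$. Then some $q\in\mathcal P$ has both $a_1$ and $a_2$ as primitive roots. If $p\equiv3\pmod4$, then $p$ and $-2$ both have order $q-1$. Otherwise they both have order $(q-1)/2$, because $q\equiv3\pmod4$. In either case $q$ is admissible.
\end{proof}

\begin{Thm}\label{t:B}
Let $p=2$, or let $p$ be an odd prime for which there is an admissible prime. This includes all primes $p\leq11$, and all primes if GRH holds. For every real number $M$ there is a solvable group $G$ of $p$-length two, with $O_{p'}(G)=1$ and Sylow $p$-subgroup $S$, such that
\[
\kk(G)>M\,\ell(G)\,\kk(S).
\]
In particular, Conjecture~\ref{conj}\textup{(7b)} and the second inequality in \eqref{e:MN} are false at $p$.
\end{Thm}

\begin{proof}
The three numbers involved are multiplicative over direct products. So we may take a large direct power of the group in Proposition~\ref{p:two} or Proposition~\ref{p:odd}. The remaining assertions follow from Lemmas~\ref{l:adm} and~\ref{l:dict}.
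\end{proof}

\section{Fusion systems on a group with an abelian subgroup of index $p$}\label{s:C}

In this section we prove the positive results. Suppose that $Q\in\F^c$ and that $G=\Out_\F(Q)$ has a Sylow $p$-subgroup $U$ of order $p$, with normalizer $N$. Then $(1)$ and $(1<U)$ represent the orbits of $G$ on $\N_Q$, and so
\begin{equation}\label{e:rankone}
\begin{aligned}
\w_Q(\F,\alpha,d)&=\zeta(G,\Irr^d(Q))-\zeta(N,\Irr^d(Q)),\\
\w_Q^*(\F,\alpha)&=\zeta(G,Q^{\cl})-\zeta(N,Q^{\cl}).
\end{aligned}
\end{equation}
We first show that these differences vanish when $Q$ is abelian and $U$ acts by transvections. For $Q\cong C_p\times C_p$ and $\alpha=0$, the vanishing of the first was observed in the proof of \cite[Lemma~5.2]{KLLS25}. The following description of $G$ is well known (compare \cite[Section~1]{Oli14}), and we include the short proof.

\begin{Lem}\label{l:transv}
Let $V$ be a finite abelian $p$-group. Suppose that $G\leq\Aut(V)$ has a nonnormal Sylow $p$-subgroup $U$ with $|U|=|[V,U]|=p$, and set $L=O^{p'}(G)$. Then $V=W\times C_V(L)$, where $W=[V,L]\cong C_p\times C_p$, and $L$ acts faithfully on $W$ as $\SL_2(p)$.
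\end{Lem}

\begin{proof}
For a Sylow $p$-subgroup $U_i$ of $G$, write $[V,U_i]=\gen{z_i}$ and $C_i=C_V(U_i)$. Then $z_i\in C_i$ and $|V:C_i|=p$. Let $U_1\neq U_2$. If $z_1\in C_2$, then $\gen{U_1,U_2}$ acts trivially on the factors of the series $1<\gen{z_1}\leq\gen{z_1,z_2}\leq V$. It is then a $p$-group, which is absurd. So $z_1\notin C_2$, and likewise $z_2\notin C_1$. It follows that $W=\gen{z_1,z_2}\cong C_p\times C_p$, that $V=W\times(C_1\cap C_2)$, and that $\gen{U_1,U_2}$ acts faithfully on $W$ as $\SL_2(p)$.

In particular, each element of $V$ is fixed by some Sylow $p$-subgroup of $\gen{U_1,U_2}$. Let $U_3$ be any Sylow $p$-subgroup of $G$. We have seen that no other Sylow $p$-subgroup fixes $z_3$, so $U_3\leq\gen{U_1,U_2}$. Thus $L=\gen{U_1,U_2}$.
\end{proof}

\begin{Lem}\label{l:cancel}
In the situation of Lemma~\ref{l:transv}, let $\alpha\in H^2(G,k^\times)$, let $N=N_G(U)$, and let $w\in W\setminus C_W(U)$. Then
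\begin{enumerate}[label=\textup{(\arabic*)}]
\item $z(k_\alpha G)=z(k_\alpha N_w)$, and
\item $\zeta(G,V)=\zeta(N,V)$ and $\zeta(G,\Irr(V))=\zeta(N,\Irr(V))$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $G=LN$ by the Frattini argument, and $N\cap L$ acts regularly on $W\setminus C_W(U)$. Hence $G=L\rtimes N_w$. The Sylow subgroups of $L$ are cyclic or quaternion, so $H^2(L,k^\times)=0$ and $k_\alpha L\cong kL$. This algebra has a unique projective simple module, the Steinberg module of dimension $p$. Its block idempotent $b$ is therefore central in $k_\alpha G$, and $M=k_\alpha Lb$ is a matrix algebra of degree $p$. A projective simple $k_\alpha G$-module is projective and semisimple over $k_\alpha L$, so it is a module for $k_\alpha Gb$.

For $h\in N_w$, let $\hat h$ be the corresponding basis element of $k_\alpha G$. Choose $s_h\in M$ of determinant $1$ inducing the same automorphism of $M$ as $\hat h$. Then $s_hs_{h'}$ and $s_{hh'}$ differ by a scalar whose $p$th power is $1$, so they are equal. The elements $s_h^{-1}\hat h$ thus centralize $M$ and multiply according to the cocycle $\alpha$. Hence $k_\alpha Gb\cong M\otimes_k k_\alpha N_w$, which proves (1).

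The stabilizer in $L$ of a nonidentity element $v\in W$ has order $p$ and is normal in $G_v$, so $\zeta(G,W)=z(k_\alpha G)$. The stabilizer in $N$ of an element of $C_W(U)$ contains $U$, so $\zeta(N,W)=z(k_\alpha N_w)$. Thus $\zeta(G,W)=\zeta(N,W)$ by (1). For $c\in C_V(L)$, the group $G_c$ contains $L$, and so the same equality holds for $G_c$ and $N_c$. Since $G$ and $N$ have the same orbits on $C_V(L)$, summing over orbit representatives $c$ gives $\zeta(G,V)=\zeta(N,V)$. Finally, $|[\Irr(V),U]|=|V:C_V(U)|=p$, so the argument applies equally to the dual group $\Irr(V)$.
\end{proof}

From now on, $\F$ is a saturated fusion system on a group $S$ of order $p^e$, and $\alpha$ is any compatible family. Fix a complement $E$ to $\Inn(S)$ in $\Aut_\F(S)$, and identify it with the $p'$-group $\Out_\F(S)$. If $S$ is nonabelian, then every abelian subgroup of index $p$ is $\F$-centric and fully normalized.

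\begin{Lem}\label{l:restrict}
Let $S$ be nonabelian and let $A$ be an abelian subgroup of index $p$, with stabilizer $E_A$ in $E$. Put $U=\Aut_S(A)$ and $N=N_{\Aut_\F(A)}(U)$. Restriction to $A$ identifies $E_A$ with a complement to $U$ in $N$, and the classes $\alpha_S$ and $\alpha_A$ agree on $E_A$.
\end{Lem}

\begin{proof}
By the extension axiom, restriction maps $\Inn(S)E_A$ onto $N$. An element of $E_A$ which centralizes $A$ also centralizes $S/A\cong U$, and so is trivial by coprime action. The last statement is the compatibility condition for the chain $A<S$.
\end{proof}

We need three facts about a $p'$-group $H$ with a class $\alpha\in H^2(H,k^\times)$. First, if $H$ acts on a $p$-group $T$, then by the Glauberman--Isaacs correspondence \cite{Gla68,Isa73} every subgroup of $H$ fixes as many irreducible characters as classes of $T$. The two $H$-sets are thus isomorphic, and
\begin{equation}\label{e:GI}
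\zeta(H,\Irr(T))=\zeta(H,T^{\cl}).
\end{equation}
Second, for any finite $H$-set $\Omega$,
\begin{equation}\label{e:orbit}
\zeta(H,\Omega)\leq|\Omega|\,z(k_\alpha H).
\end{equation}
Indeed, every simple $k_\alpha H_\omega$-module occurs in the restriction of a simple $k_\alpha H$-module, and by Frobenius reciprocity each such restriction has at most $|H:H_\omega|$ constituents. Third, if $H$ acts faithfully on an abelian $p$-group $V$, then
\begin{equation}\label{e:kGV}
\zeta(H,V)\leq\sum_{v\in V/H}\kk(H_v)=\kk(V\rtimes H)\leq|V|.
\end{equation}
The last inequality is the $k(GV)$-theorem \cite{GMRS04}, combined with Nagao's reduction \cite{Nag62}. It is used in a similar way in \cite[Proposition~2.2]{KLLS25}.

\begin{Thm}\label{t:C}
Suppose that $|S:Z(S)|\leq p^2$. Then all parts of Conjecture~\ref{conj} hold for every saturated fusion system $\F$ on $S$ and every compatible family $\alpha$. Moreover, $\w(\F,\alpha)\leq|S:\Phi(S)|$.
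\end{Thm}

\begin{proof}
Put $Z=Z(S)$. Then $|S'|\leq p$ and $\Phi(S)\leq Z$. A proper centric subgroup $Q$ exists only if $S$ is nonabelian, and it is then abelian of index $p$ with $[Q,\Aut_S(Q)]=S'$. Both differences in \eqref{e:rankone} vanish for $Q$. This is clear if $\Aut_S(Q)$ is normal in $\Aut_\F(Q)$, and otherwise it is Lemma~\ref{l:cancel}(2). By \eqref{e:kstar}, we conclude that
\[
\m(\F,\alpha,d)=\zeta(E,\Irr^d(S))\qquad\text{and}\qquad\kk(\F,\alpha)=\zeta(E,S^{\cl}).
\]
The first number is positive if $\Irr^d(S)$ is nonempty, and zero otherwise. This gives (4), (5) and (6), while (1) follows from \eqref{e:GI}.

By \eqref{e:orbit}, $\kk(\F,\alpha)\leq\kk(S)z(k_\alpha E)\leq\kk(S)\w(\F,\alpha)$, which is (7b). Each fiber of the map $S^{\cl}\to S/S'$ has at most $|S'|=\kk(S')$ elements. Applying \eqref{e:orbit} to each fiber and its stabilizer, and then \eqref{e:GI}, we get
\[
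\kk(\F,\alpha)\leq|S'|\,\zeta(E,S/S')=\kk(S')\,\m(\F,\alpha,e).
\]
This is (7a). As $E$ acts faithfully on $S/S'$, part (2) now follows from \eqref{e:kGV}.

It remains to bound $\w(\F,\alpha)$. Let $Q$ be a proper centric radical subgroup, and use the notation of Lemmas~\ref{l:transv} and~\ref{l:cancel} with $V=Q$, $G=\Aut_\F(Q)$ and $U=\Aut_S(Q)$. By Maschke's theorem we may choose $w\in W\setminus C_W(U)$ so that $\gen w$ is $E_Q$-invariant. Then $Q=Z\times\gen w$. Let $\bar w$ be the image of $w$ in $S/\Phi(S)$. An element of $E$ which fixes the coset $wZ$ normalizes $Q$, hence normalizes $\gen w$, and hence fixes $w$. Thus $E_{\bar w}=C_{E_Q}(w)$. By Lemma~\ref{l:restrict} we have $N=UE_Q$. Since $U$ acts trivially on $Q/Z$ and $U_w=1$, the same observation gives $N_w=C_{E_Q}(w)$. So by Lemma~\ref{l:cancel}(1),
\[
z(k_\alpha\Out_\F(Q))=z(k_\alpha E_{\bar w}).
\]
The element $\bar w\neq1$ determines $Q$, so subgroups $Q$ which are not $\F$-conjugate give distinct $E$-orbits on $S/\Phi(S)$. The identity orbit accounts for the term $z(k_\alpha E)$ of $\w(\F,\alpha)$ that comes from $S$. Therefore, by \eqref{e:kGV},
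\[
\w(\F,\alpha)\leq\zeta(E,S/\Phi(S))\leq|S:\Phi(S)|,
\]
and (3) follows.
\end{proof}

\begin{Cor}
Assume Alperin's weight conjecture for all blocks \textup{(}see \cite{OAI26}\textup{)}. If $B$ is a block with a defect group $S$ such that $|S:Z(S)|\leq p^2$, then $\kk(B)\leq|S|$, $\ell(B)\leq|S:\Phi(S)|$ and $\kk(B)\leq\ell(B)\kk(S)$.
\end{Cor}

\begin{proof}
Under the assumption, $\ell(B)=\w(\F,\alpha)$ and $\kk(B)=\kk(\F,\alpha)$ for the pair $(\F,\alpha)$ of $B$ \cite[Section~1]{KLLS19}. Now apply Theorem~\ref{t:C}.
\end{proof}

For minimal nonabelian $S$, the first of these inequalities was proved unconditionally by Sambale \cite{Sam15}. We now pass to the larger class of groups with an abelian subgroup of index $p$.

\begin{Lem}\label{l:others}
Let $S$ be nonabelian with an abelian subgroup $A$ of index $p$. If $Q\notin\{A,S\}$ is fully normalized, centric and radical in $\F$, then $\w_Q(\F,\alpha,d)\geq0$ for all $d$.
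\end{Lem}

\begin{proof}
Put $G=\Out_\F(Q)$ and $U=\Out_S(Q)$. Then $O_p(G)=1$, and $U$ is a nontrivial Sylow $p$-subgroup of $G$. As $Q$ is centric and $Q\neq A$, we have $S=AQ$, and $Q_0=Q\cap A$ has index $p$ in $Q$. The group $U$ is induced by $N_A(Q)$, which centralizes $Q_0$ and $Q/Q_0$. If $Q_0$ were $\Aut_\F(Q)$-invariant, this would force $U\leq O_p(G)$. So there is $g\in\Aut_\F(Q)$ with $Q_1:=g(Q_0)\neq Q_0$. Then $Q=Q_0Q_1$, and $Q_0\cap Q_1$ is central of index $p^2$ in $Q$.

Suppose first that $Q$ is abelian. The elements of $G$ centralizing $Q_0$ and $Q/Q_0$ form a $p$-group containing $U$, so they form $U$. Likewise $gUg^{-1}$ consists of the elements centralizing $Q_1$ and $Q/Q_1$. Fix $x\in Q\setminus Q_0$. The map $u\mapsto[x,u]$ is an injective homomorphism $U\to Q_0$ with image $[Q,U]$. Let $U_1$ be the preimage of $Q_0\cap Q_1$, so that $|U:U_1|\leq p$. Then $U_1$ normalizes $Q_1$, hence normalizes the Sylow subgroup $gUg^{-1}$, and hence lies in it. So $U_1$ centralizes $Q_0Q_1=Q$, that is, $U_1=1$. Thus $|U|=|[Q,U]|=p$, and $\w_Q(\F,\alpha,d)=0$ by \eqref{e:rankone} and Lemma~\ref{l:cancel}(2).

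Suppose now that $Q$ is nonabelian, so that $Z(Q)=Q_0\cap Q_1$. The elements of $G$ centralizing both $Z(Q)$ and $Q/Z(Q)$ form a normal $p$-subgroup, which must be trivial. Since $U$ centralizes $Z(Q)$, it acts faithfully on $Q/Z(Q)\cong C_p\times C_p$, and so $|U|=p$. The kernel of the action of $G$ on $V=Q/Q'$ is also a normal $p$-subgroup, so this action is faithful. As $U$ centralizes the subgroup $Q_0/Q'$ of index $p$, we have $|[V,U]|=p$. By Lemma~\ref{l:cancel}(2), the linear characters of $Q$ contribute $0$ to \eqref{e:rankone}. The nonlinear irreducible characters vanish outside $Z(Q)$, so they are fixed by $U$. They therefore contribute nothing to the negative term in \eqref{e:rankone}.
\end{proof}

Our last result uses the following direction of Brauer's height zero conjecture, now a theorem \cite{MNST24,Ruh25}: a block with nonabelian defect groups has an irreducible character of positive height.

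\begin{Thm}\label{t:D}
Suppose that $S$ has an abelian subgroup of index $p$. Then parts \textup{(4)}, \textup{(5)} and \textup{(6)} of Conjecture~\ref{conj} hold for every saturated fusion system $\F$ on $S$ and every compatible family $\alpha$.
\end{Thm}

\begin{proof}
By Theorem~\ref{t:C} we may assume that $|S:Z(S)|>p^2$. Then $S$ has only one abelian subgroup $A$ of index $p$, and $E_A=E$. The irreducible character degrees of $S$ are $1$ and $p$. Hence $S$ and $A$ contribute to $\m(\F,\alpha,d)$ only when $d\in\{e-1,e\}$, and their contribution for $d=e$ is positive. By Lemma~\ref{l:others}, it suffices to show that their contribution for $d=e-1$ is positive as well.

Let $G=\Aut_\F(A)$, and let $U$ and $N=UE$ be as in Lemma~\ref{l:restrict}. Induction gives an $E$-equivariant bijection from the regular $U$-orbits on $\Irr(A)$ to $\Irr^{e-1}(S)$. By coprime action, the orbit corresponding to $\psi\in\Irr^{e-1}(S)$ contains a character $\mu$ fixed by $E_\psi$, and then $N_\mu=E_\psi$. The characters fixed by $U$ contribute nothing to $\zeta(N,\Irr(A))$. So $\w_S(\F,\alpha,e-1)=\zeta(N,\Irr(A))$; a cancellation of this kind appears in \cite[Section~2]{KSST}. By \eqref{e:rankone},
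\[
\w_S(\F,\alpha,e-1)+\w_A(\F,\alpha,e-1)=\zeta(G,\Irr(A)).
\]

Realize $\alpha_A$ by a central extension $\hat G$ of $G$ by a cyclic $p'$-group $Y$ and a linear character $\lambda$ of $Y$. Thus $k_\alpha H\cong k\hat Hb_\lambda$ for each $H\leq G$, where $\hat H$ is the preimage of $H$ and $b_\lambda\in kY$ is the idempotent of $\lambda$. Let $\Gamma=A\rtimes\hat G$. All block idempotents of $k\Gamma$ lie in $kC_\Gamma(A)=k[A\times Y]$, so $b_\lambda$ is one of them. Since $Y$ is central, its defect groups are the Sylow $p$-subgroups of $\Gamma$. These are isomorphic to $A\rtimes U$, which is nonabelian. Hence some $\chi\in\Irr(\Gamma)$ over $\lambda$ has degree divisible by $p$.

By Clifford theory, $\chi(1)=|G:G_\mu|\,\eta(1)$ for some $\mu\in\Irr(A)$ and some $\eta\in\Irr(\hat G_\mu)$ over $\lambda$. Since $|G|_p=p$, either $G_\mu$ is a $p'$-group or $p$ divides $\eta(1)$. In both cases $\eta$ has defect zero. Thus $z(k_\alpha G_\mu)>0$, and so $\zeta(G,\Irr(A))>0$, as required.
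\end{proof}

\end{document}
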